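\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Undecidable invasion and solutions without a spreading speed in spatially periodic bistable reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a solution of a spatially periodic bistable equation starts from a compactly supported datum and invades the whole space, its asymptotic shape is dictated by the speeds of the pulsating waves. We ask which solutions invade, and how the other ones propagate. We show that the possible answers are as complicated as they can be, already for the Nagumo equation in $\R^3$ with a single periodic coefficient, which is a trigonometric polynomial, and with positive wave speeds in all directions. First, consider the set of integers $n$ such that two fixed drops placed $n$ periods apart lead to invasion. We prove that the sets obtained in this way are exactly the computably enumerable ones. In particular, there is a fixed equation for which invasion is undecidable, and for which the invasion time has no computable bound. Second, a compactly supported solution may have no spreading speed at all: the radius of its level set may oscillate forever between the orders $\sqrt t$ and $t$, or grow like $t^\alpha$ for any rational $\alpha\in[1/2,1]$. These phenomena persist under perturbation of the coefficient.
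\end{abstract}

\section{Introduction}

This paper is about the large time behavior of the solutions of
\begin{equation}\label{eq:main}
\partial_t u=\Delta u+f(x,u),\quad t>0,\ x\in\R^d,
\end{equation}
where $f$ is periodic in $x$ and the initial datum $0\le u_0\le 1$ has compact support. In the bistable case, Ding and Giletti~\cite{dg} showed that the speeds of pulsating waves can be prescribed in any finite number of rational directions, provided they have the same sign. Solutions which invade the space may therefore do so in a very asymmetrical way. Our purpose is to find out which solutions invade, and what the remaining ones can do.

We use the notion of bistability of~\cite{dg}, with the same period in every variable.

\begin{defi}\label{def:bistable}
Equation~\eqref{eq:main} is of the spatially periodic \textbf{bistable} type with period $L>0$ if $f\in C^1(\R^{d+1})$ is $L$-periodic in each $x_i$ and:
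\begin{itemize}
\item the constants $0$ and $1$ are linearly stable steady states;
\item every other $L$-periodic steady state with values in $[0,1]$ is linearly unstable.
\end{itemize}
\end{defi}

Here a periodic steady state $p$ is linearly stable ({\it resp.} unstable) if the principal eigenvalue of $\Delta+\partial_uf(x,p)$ on $L$-periodic functions is negative ({\it resp.} positive).

\begin{defi}
A solution $u$ \textbf{invades} if $u(t,\cdot)\to1$ locally uniformly as $t\to+\infty$. The \textbf{radius} of $u$ at time $t$ is
$$\mathcal R(t):=\sup\{|x|:\ u(t,x)\ge 1/2\}.$$
\end{defi}

The behavior of invading solutions is well understood. We recall it for context only.

\begin{theo}[\cite{ducrot,gr,gr2,rossi}]\label{th:known}
Assume that \eqref{eq:main} is bistable. In each direction $e\in\mathbb S^{d-1}$ there is a pulsating wave connecting $0$ and $1$, whose speed $c^*(e)$ is unique. Assume that $c^*>0$, and let
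$$W^*:=\{x\in\R^d:\ x\cdot e\le c^*(e)\ \hbox{ for all } e\in\mathbb S^{d-1}\}.$$
If $u_0$ has compact support and $u$ invades, then for every $\varepsilon\in(0,1)$, as $t\to+\infty$, $u$ converges to $1$ uniformly in $(1-\varepsilon)tW^*$ and to $0$ uniformly outside $(1+\varepsilon)tW^*$.
\end{theo}

In particular $\mathcal R(t)/t$ has a limit. We refer to~\cite{ghr1,ghr2} for recent and finer results in this direction. Much less is known without the assumption of invasion. For the homogeneous cubic equation, extinction and invasion are separated by a sharp threshold along increasing families of data~\cite{dm,po,zl}. In periodic media, Ducasse and Rossi~\cite{dr} studied persistence, blocking and invasion, and found solutions which propagate in some directions only. One may hope for a criterion which tells these behaviors apart, and expect that every solution has an asymptotic speed, possibly zero. We will see that both fail.

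No unusual nonlinearity is needed for this. From now on we take
\begin{equation}\label{eq:nagumo}
d=3,\qquad f(x,u)=u(1-u)\big(b(x)u-1\big),\qquad b\ge3,
\end{equation}
with $b$ smooth and periodic. This is the Nagumo nonlinearity $b\,u(1-u)(u-a)$ with threshold $a=1/b\le1/3$. It lies above the homogeneous one with $b\equiv3$, whose integral over $[0,1]$ is positive. By~\cite{aw} and the comparison principle, there is an integer $R\ge1$, independent of $b$, such that
\begin{equation}\label{eq:invade}
u \hbox{ invades as soon as } u(t_0,\cdot)\ge0.9 \hbox{ on some ball of radius } 0.9R .
\end{equation}
The same comparison shows that $c^*>0$. Thus Theorem~\ref{th:known} applies to all the bistable equations below.

\subsection{Admissible invasion sets}

We consider a very simple family of initial data. Call $(b,L,r)$ an \emph{admissible triple} if $L$ is a positive integer, $r$ is a positive rational number, $b\ge3$ is a trigonometric polynomial of period $L$ with rational coefficients, and \eqref{eq:main}--\eqref{eq:nagumo} is bistable with period $L$. For $n\ge1$, let $u_n$ be the solution whose initial datum is the indicator function of
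$$B(0,r)\cup B(nLe_1,r),$$
that is, two identical drops at a distance of $n$ periods. The \emph{invasion set} of the triple is
$$\mathcal N(b,L,r):=\{n\ge1:\ u_n\hbox{ invades}\}.$$
Recall that a set of positive integers is \emph{computably enumerable} if it is the set of inputs on which some Turing machine halts. Our first main result describes all invasion sets.

\begin{theo}\label{th:sets}
A set of positive integers is the invasion set of an admissible triple if and only if it is computably enumerable.
\end{theo}

For instance, there is a periodic Nagumo equation in which the two drops invade exactly when $n$ is prime. More importantly, some computably enumerable sets are not decidable. For $n\in\mathcal N(b,L,r)$, define the invasion time
$$t_n:=\sup\Big\{t\ge0:\ \min_{|x|\le R}u_n(t,x)\le0.95\Big\}<+\infty .$$

\begin{cor}\label{cor:undecidable}
There is an admissible triple for which no algorithm decides, given $n$, whether $u_n$ invades. For this triple, no computable function $F$ satisfies $t_n\le F(n)$ for all $n\in\mathcal N(b,L,r)$.
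\end{cor}

Hence the hypothesis of invasion in Theorem~\ref{th:known} cannot be replaced by any equivalent condition that can be checked in finitely many steps. Even when it holds, the time needed for the shape $W^*$ to emerge has no computable bound in terms of the size of the initial support.

\subsection{Solutions without a spreading speed}

Our second main result concerns the solutions which do not invade. A single drop is now enough.

\begin{theo}\label{th:speeds}
Each of the following properties holds, for some admissible triple $(b,L,r)$, for the solution with initial datum $\one_{B(0,r)}$.
\begin{itemize}
\item[$(i)$] The radius tends to $+\infty$ and satisfies
$$\liminf_{t\to+\infty}\frac{\mathcal R(t)}{\sqrt t}<+\infty,\qquad \limsup_{t\to+\infty}\frac{\mathcal R(t)}{t}>0 .$$
In particular $\mathcal R(t)/t$ has no limit, and the solution has no asymptotic shape.
\item[$(ii)$] For a prescribed rational number $\alpha\in[1/2,1]$, one has $C^{-1}t^\alpha\le\mathcal R(t)\le Ct^\alpha$ for some $C$ and all large $t$.
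\end{itemize}
\end{theo}

To our knowledge, this is the first example of a scalar periodic equation with a compactly supported solution that has no spreading speed. No fine tuning is involved: in Theorems~\ref{th:sets} and~\ref{th:speeds}, the behavior that we construct is shared by all the smooth $L$-periodic coefficients in a ball of radius $1$ for the uniform norm.

Both theorems follow from Proposition~\ref{prop:simul} below, which says that the equation can carry out any periodic system of deduction rules, at the same pace up to constant factors. The coefficient $b$ is very large on tiny balls. Each ball is a switch, which is turned on by the weak field emitted by its neighbors. Switches are assembled into wires and gates, and a computation is laid out along a plane, one direction of which plays the role of time. The main obstacle is Definition~\ref{def:bistable}, since switches create many stable steady states. We overcome it by making two vertical copies of the same wire trigger an invasion when they are both on. This destroys the periodic stable states, but does not affect a computation confined to one layer.

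Several ideas come from elsewhere. Blocking by well-chosen stationary supersolutions, while forcing propagation by subsolutions, is the strategy of~\cite{dg}. Networks of threshold units go back to~\cite{mp}, weakly coupled bistable units were studied in~\cite{ms}, and logic gates in excitable media in~\cite{ts}. The way we avoid negations is that of monotone circuits~\cite{go}. Drawing a space-time diagram with an irreversible dynamics is classical for freezing cellular automata~\cite{ot}. Undecidability is known for other continuous dynamics, such as smooth maps and flows~\cite{moore}, potential wells~\cite{tao} and Euler flows~\cite{cmpp}. What is new here is that it occurs in a scalar autonomous parabolic equation, which has both a comparison principle and a gradient structure. For periodic bistable equations, the closest realization result that we know is~\cite{dlx}, where smooth circle flows are obtained as front dynamics.

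\begin{rmk}
Let us state the limits of our results. Definition~\ref{def:bistable} only concerns $L$-periodic steady states, and the construction relies on nonperiodic ones. The level sets in Theorem~\ref{th:speeds} stay within a bounded distance of a plane. Dimension $3$ is used to let wires pass each other, and in Lemma~\ref{lem:nucleation}. We leave the planar case open; since monotone planar circuits cannot cross two signals~\cite{mc}, the answer may well be different there. Lastly, we do not address the conjecture of~\cite{dg} on the function $c^*$ itself.
\end{rmk}

\section{Preliminaries: Rule systems and networks}\label{sec:prelim}

In this section we state the simulation result and describe the network on which it rests.

\subsection{Rule systems}

\begin{defi}
A \textbf{rule system} consists of a finite set $A$ of labels, one of which is denoted by $\bot$, and of a finite list of rules. A \textbf{fact} is a pair $(a,k)\in A\times\Z^2$, and $k$ is its position. A \textbf{rule} $v_1,\dots,v_j\to v$ is made of $j\ge1$ facts $v_i$, the premises, and of a fact $v$, the conclusion. Each rule is used together with all its translates by $\Z^2$.
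\end{defi}

Given a set of facts $S_0$, we let $S_{m+1}$ be the union of $S_m$ and of the conclusions of all the rules whose premises lie in $S_m$. The facts of $S_m$ are said to be \emph{derived by step $m$}. We identify $\Z^2$ with $\Z^2\times\{0\}\subset\R^3$.

\begin{prop}\label{prop:simul}
Let a rule system and a label $\sigma$ be given. There exist an integer $L\ge1$, a rational number $r>0$ and a smooth $L$-periodic function $b_*\ge4$ such that the following holds for every smooth $L$-periodic function $b$ with $|b-b_*|\le1$.
\begin{itemize}
\item[$(i)$] Equation \eqref{eq:main}--\eqref{eq:nagumo} is bistable with period $L$.
\end{itemize}
Moreover, let $Y\subset\Z^2$ be finite and nonempty, let $S_0=\{\sigma\}\times Y$, and let $u$ be the solution whose initial datum is the indicator function of $\bigcup_{k\in Y}B(Lk,r)$.
\begin{itemize}
\item[$(ii)$] The solution $u$ invades if and only if some fact with label $\bot$ is derived from $S_0$.
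\item[$(iii)$] Assume that $u$ does not invade, and let $X_m$ be the set of the points $Lk$, where $k$ is the position of a fact of $S_m$. There is $C\ge1$ such that, for all $m\ge0$,
$$X_m\subset\{u(t,\cdot)\ge1/2\}+B(0,C)\quad\hbox{if } t\ge Cm,$$
$$\{u(t,\cdot)\ge1/2\}\subset X_m+B(0,C)\quad\hbox{if } t\le m/C .$$
\end{itemize}
\end{prop}

By the Stone--Weierstrass theorem, $b$ can be taken to be a trigonometric polynomial with rational coefficients. Then $(b,L,r)$ is an admissible triple.

We begin with two reductions. First, we may assume that \emph{every rule has two premises}, possibly equal. Indeed, a longer rule can be split into several ones by introducing new labels for the partial conjunctions. This does not change which of the original facts are derived, and it multiplies the number of steps by a bounded factor. Each new fact that is derived lies within a bounded distance of an original fact derived earlier.

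Second, we let positions and translations range over $\Z^3$, and we add for every label $a$ the rule
\begin{equation}\label{eq:detector}
(a,0),\ (a,e_3)\ \to\ (\bot,0).
\end{equation}
When starting from facts located in $\Z^2\times\{0\}$, the previous rules only produce facts in this plane, and \eqref{eq:detector} never applies. Thus the sets $S_m$ are unchanged.

\subsection{The network}

Two points of $\Z^3$ are \emph{neighbors} if their distance is $1$.

\begin{lem}\label{lem:network}
There exist an integer $P\ge1$ and four disjoint $P\Z^3$-invariant subsets of $\Z^3$, whose elements are called wires, relays, gates and igniters, and collectively \emph{sites}, with the following properties.
\begin{itemize}
\item[$(a)$] The wires and relays are partitioned into finite connected sets $N(v)$, called nets, indexed by the facts $v\in A\times\Z^3$. Sites of distinct nets are not neighbors. One has $N(a,k)=N(a,0)+Pk$, and the origin is a wire of $N(\sigma,0)$.
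\item[$(b)$] There is one gate for each translate of each rule. Exactly three sites are its neighbors: two wires, one in the net of each premise, and one relay in the net of the conclusion. Each relay is the neighbor of exactly one gate, and each wire of at most one.
\item[$(c)$] There is one igniter for each $k\in\Z^3$. Its only neighboring site is a wire of $N(\bot,k)$.
\end{itemize}
\end{lem}

\begin{proof}
We draw a $\Z^3$-periodic graph whose edges are parallel to the axes and whose vertices are rational. In the open unit cube, place disjoint pieces: a comb with sufficiently many teeth for each label, and a letter T for each rule. The comb of $a$, translated by $k$, represents the fact $(a,k)$. Join the three ends of each T by polygonal arcs to teeth of the combs representing its two premises and its conclusion. Each tooth is used at most once modulo $\Z^3$, and one tooth of the comb of $\bot$ is left free. There are finitely many arcs to choose. As the dimension is $3$, by general position they can be chosen simple, and such that they and all their integer translates are pairwise disjoint and meet the pieces only at their endpoints.

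Now dilate the graph by an integer $P$ so that all its vertices lie in $10\Z^3$, and take as sites the points of $\Z^3$ on the graph. Two sites are then neighbors only if they are consecutive on an edge. The gates are the centers of the T's. The relay of a gate is its neighbor on the branch leading to the conclusion. The igniters are the tips of the chosen free teeth of the combs of $\bot$. All other sites are wires, and the nets are the connected components left when gates and igniters are removed. A translation brings a wire of $N(\sigma,0)$ to the origin.
\end{proof}

\section{Construction of a bistable equation}\label{sec:construction}

We now turn the network into a coefficient $b_*$. We then show that signals travel through it, and deduce statement $(i)$ of Proposition~\ref{prop:simul}.

\subsection{Choice of the coefficient}

Let $\Gamma(x):=e^{-|x|}/|x|$, and write $\Gamma(s)$ for its value on the sphere of radius $s$. The functions $G:=\Gamma/(4\pi)$ and $G_0(x):=1/(4\pi|x|)$ are the fundamental solutions of $1-\Delta$ and $-\Delta$. We will often use that
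\begin{equation}\label{eq:source}
f(x,u)+u=u^2\big(1+b(x)(1-u)\big)\ge0\quad\hbox{for } 0\le u\le1 .
\end{equation}
In particular, every steady state $0\le p\le1$ satisfies $(1-\Delta)p\ge0$. Steady states are always understood to take values in $[0,1]$.

We fix two radial functions. The first one, $\chi$, is smooth and satisfies $\one_{B(0,1)}\le\chi\le\one_{B(0,1.1)}$. The second one, $\psi$, is of class $C^2$, with $0\le\psi\le0.95$. It equals $0.95$ in $B(0,0.9)$, is positive in $B(0,1)$, vanishes outside this ball, and equals $(1-|y|)^3$ for $|y|<1$ close to $1$. There are then $C_0,c_0>0$ such that
\begin{equation}\label{eq:psi}
-\Delta\psi\le C_0\psi\ \hbox{ in }\R^3,\qquad \Delta\psi\ge\psi\ \hbox{ in }\{\psi\le c_0\}.
\end{equation}

The threshold of a switch will be given by the following critical value. Let $\Lambda$ be the supremum of those $\lambda>0$ for which some bounded measurable function $w$ satisfies
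\begin{equation}\label{eq:critical}
w\ge1+\lambda\,G_0*(\chi w^2)\quad\hbox{in } B(0,1.1).
\end{equation}
The constant $w=2$ works for small $\lambda$. On the other hand, the infimum $m$ of $w$ over $B(0,1)$ satisfies $m\ge1+c\lambda m^2$ with an absolute constant $c>0$. Hence $0<\Lambda<+\infty$. Monotone iteration starting from $1$ provides a bounded smooth function $w_*$ such that
\begin{equation}\label{eq:wstar}
w_*=1+0.9\Lambda\,G_0*(\chi w_*^2)\quad\hbox{in }\R^3 .
\end{equation}

With $R$ as in \eqref{eq:invade}, we next choose successively $K_0$, $\delta$ and an integer $D\ge4R$ such that
\begin{equation}\label{eq:constants}
R^2(0.6K_0e^{-R}-1)>20C_0,\qquad \delta=\min\Big\{\frac1{200},\frac1{18K_0}\Big\},
\end{equation}
\begin{equation}\label{eq:leak}
\sum_{k\in\Z^3,\ |k|>1}\Gamma(x-Dk)\le\delta\,\Gamma(D)\quad\hbox{for } |x|\le2R .
\end{equation}
The last condition holds for large $D$, because $|k|\ge\sqrt2$ in the sum. We dilate the network of Lemma~\ref{lem:network} by the factor $D$, so that neighbors are now at distance $D$, and we set $L:=PD$.

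The only remaining parameter is the rational number $r>0$, which will be small. We put
$$\gamma:=r\,\Gamma(D).$$
This is approximately the field that a wire creates at its neighbors when it is on. Wires, relays and gates are called \emph{small sites}. Each small site $z$ has an output $\rho_z$ and a threshold $\theta_z$:
$$\begin{array}{c|ccc}
 &\hbox{wire}&\hbox{relay}&\hbox{gate}\\ \hline
\rho_z&1&1&1/4\\
\theta_z&1/2&1/8&3/2
\end{array}$$
We set $r_z:=\rho_zr$ for a small site, and $r_z:=R$ for an igniter. Then we define
$$b_z(x):=\frac{\Lambda}{\theta_z\gamma\,r_z^2}\,\chi\Big(\frac{x-z}{r_z}\Big)\ \hbox{ for a small site},\qquad
b_z(x):=\frac{K_0}{\gamma}\,\chi\Big(\frac{x-z}{R}\Big)\ \hbox{ for an igniter},$$
$$b_*:=4+\sum_zb_z .$$
The $b_z$ have disjoint supports. Their size is of order $r^{-3}$ for small sites, and $r^{-1}$ for igniters.

In Sections~\ref{sec:construction} and~\ref{sec:barriers}, $b$ is any smooth $L$-periodic function with $|b-b_*|\le1$, so that
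$$3\le b-\sum_zb_z\le5 .$$
Unless otherwise stated, the positive constants $c$, $C$ and those in the symbols $O(\cdot)$ are independent of $r$ and $b$. All statements hold for $r$ small enough, independently of $b$.

\subsection{Transmission of signals}

Let $\varphi_z(x):=\psi((x-z)/r_z)$. We say that a site $z$ is \emph{lit} for a function $v$ if $v\ge\varphi_z$.

If $z$ is a small site, then $\varphi_z$ is a stationary subsolution. Indeed, where $\varphi_z\le c_0$, we have $\Delta\varphi_z\ge\varphi_z\ge-f(x,\varphi_z)$ by \eqref{eq:psi} and \eqref{eq:source}. Elsewhere, $f(x,\varphi_z)\ge cr^{-3}\varphi_z$ whereas $-\Delta\varphi_z\le Cr^{-2}\varphi_z$. Thus a small site which is lit for $u(t_0,\cdot)$ remains lit at all later times.

\begin{lem}\label{lem:sweep}
Let $p>0$ be a steady state and $z$ be a site. If $r_z^2(bp-1)\ge\mu>20C_0$ in $B(z,r_z)$, then $p>\varphi_z$.
\end{lem}

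\begin{proof}
Otherwise, there is $\lambda\in(0,1]$ such that $\lambda\varphi_z\le p$, with equality at some point of $B(z,r_z)$. At this point, $-r_z^2\Delta p\le C_0p$ by \eqref{eq:psi}. But there we also have $p\le0.95$, whence $-r_z^2\Delta p\ge\mu p(1-p)\ge\mu p/20$. This is a contradiction.
\end{proof}

The next lemma shows that a steady state cannot be of order one anywhere without lighting a site.

\begin{lem}\label{lem:nucleation}
Let $p$ be a steady state with $p(x_0)\ge0.02$ for some $x_0$, and let $z$ be a small site nearest to $x_0$. Then $p>\varphi_z$.
\end{lem}

\begin{proof}
Let $s:=|x_0-z|$; by periodicity, $s\le2L$. Set
$$\ell:=r^{3/2}\ \hbox{ if } s\le4r,\qquad \ell:=\min\{s/2,r^{1/2}\}\ \hbox{ if } s>4r .$$
Then $b\le C\ell^{-2}$ in $B(x_0,\ell)$. In the first case, this is because $b\le Cr^{-3}$ everywhere. In the second case, the ball does not meet the support of $b_{z'}$ for any small site $z'$, so that $b\le C/r$ in it.

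Interior gradient estimates now give $|\nabla p|\le C/\ell$ in $B(x_0,\ell/2)$. Hence $p\ge0.01$ in $B(x_0,c\ell)$. Since $(1-\Delta)p\ge0$, the maximum principle yields
$$p(x)\ge0.01\min\Big\{1,\frac{\Gamma(x-x_0)}{\Gamma(c\ell)}\Big\}\quad\hbox{for all } x\in\R^3 .$$
In $B(z,r)$ we thus have, in both cases,
$$p\ge c\min\Big\{1,\frac{\ell}{s+r}\Big\}\ge c\,r^{1/2}.$$
It follows that $r_z^2(bp-1)\ge cr^{-1/2}$ in $B(z,r_z)$, and Lemma~\ref{lem:sweep} applies.
\end{proof}

We say that a set $I$ of neighbors of a site $z$ \emph{commands} $z$ in each of the following situations:
\begin{itemize}
\item $z$ is a wire or a relay, and $I$ consists of one wire or one relay;
\item $z$ is a relay, and $I$ consists of its gate;
\item $z$ is a gate, and $I$ consists of its two wires;
\item $z$ is an igniter, and $I$ consists of its wire.
\end{itemize}
In the first three situations, the table gives
\begin{equation}\label{eq:command}
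\sum_{z'\in I}\rho_{z'}\ge\frac43\,\theta_z .
\end{equation}

\begin{lem}\label{lem:transmit}
Assume that $I$ commands $z$. If all the sites of $I$ are lit for a steady state $p$, then $p>\varphi_z$.
\end{lem}

\begin{proof}
Suppose first that $z$ is a small site. Let $h:=(1-\Delta)p\ge0$, so that $p=G*h$. We split
$$p=p_1+p_2,\qquad p_1:=G*\big(h\one_{B(z,1.1r_z)}\big).$$
We have $p_1\le1$, and $(1-\Delta)p_1=0$ outside $B(z,1.1r_z)$. Hence $p_1\le\Gamma(\cdot-z)/\Gamma(1.1r_z)$, which is $O(r)$ near the sites of $I$. It follows that $p_2\ge0.94$ on the balls $B(z',0.9r_{z'})$, $z'\in I$. On the boundaries of these balls,
$$0.84\sum_{z'\in I}r_{z'}\Gamma(\cdot-z')\le\frac{0.84}{0.9}+O(r)\le0.94 .$$
As $(1-\Delta)p_2\ge0$, the function $p_2$ lies above the left-hand side outside these balls. By \eqref{eq:command},
$$p_2\ge0.83\,\gamma\sum_{z'\in I}\rho_{z'}\ge1.1\,\theta_z\gamma\quad\hbox{in } B(z,1.1r_z).$$

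Assume now that $p<0.02$ in $B(z,1.1r_z)$. Then $h\ge0.98\,b_zp^2$ by \eqref{eq:source}. Moreover $G(x-x')\ge e^{-2.2r}G_0(x-x')$ for $x,x'$ in this ball. Therefore the function $w(y):=p(z+r_zy)/(1.1\theta_z\gamma)$ satisfies \eqref{eq:critical} with
$$\lambda=0.98\cdot1.1\,e^{-2.2r}\Lambda>\Lambda,$$
which is impossible. Thus $p\ge0.02$ somewhere in $B(z,1.1r_z)$, and Lemma~\ref{lem:nucleation} gives $p>\varphi_z$.

Suppose next that $z$ is an igniter and $I=\{z'\}$. By the maximum principle again, $p\ge0.84\,r\,\Gamma(\cdot-z')$ outside $B(z',0.9r)$. Since $D\ge4R$, in $B(z,R)$ we get
$$p\ge0.84\,r\,\Gamma(D+R)\ge0.6\,e^{-R}\gamma,\qquad b\ge K_0/\gamma .$$
The conclusion follows from \eqref{eq:constants} and Lemma~\ref{lem:sweep}.
\end{proof}

\begin{lem}\label{lem:time}
There is $T>0$, depending on $r$ and $b$, with the following property. If $I$ commands $z$, and if the sites of $I$ are lit for a solution $u$ at time $t_0$, then $z$ is lit at all times $t\ge t_0+T$.
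\end{lem}

\begin{proof}
The function $\max_{z'\in I}\varphi_{z'}$ is a stationary subsolution. The solution starting from it is nondecreasing in time, and it converges locally uniformly to a steady state $p$. By Lemma~\ref{lem:transmit}, $p>\varphi_z$. As $\varphi_z$ has compact support, this solution lies above $\varphi_z$ after some finite time. There are finitely many pairs $(I,z)$ modulo $L\Z^3$, and the comparison principle concludes the proof.
\end{proof}

\subsection{The equation is bistable}

\begin{proof}[Proof of Proposition~\ref{prop:simul} $(i)$]
The states $0$ and $1$ are linearly stable, since $\partial_uf(x,0)=-1$ and $\partial_uf(x,1)=1-b\le-2$. Let $p$ be any other $L$-periodic steady state. By the strong maximum principle, $0<p<1$.

We claim that $p\le1/2$. If not, some small site is lit by Lemma~\ref{lem:nucleation}. We now apply Lemma~\ref{lem:transmit} repeatedly. A lit gate lights its relay, and a lit wire or relay lights its whole net. Thus some net $N(a,k)$ is entirely lit. By periodicity, so is $N(a,k+e_3)$. The gate of the rule \eqref{eq:detector}, translated by $k$, is then lit, and so are the net $N(\bot,k)$ and its igniter. Hence $p\ge0.95$ on a ball of radius $0.9R$. By \eqref{eq:invade} we get $p\equiv1$, a contradiction.

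Finally, let $\lambda_1$ be the principal eigenvalue associated with $p$. We use $p$ as a test function in the Rayleigh quotient. Integrating over a periodicity cell,
$$\lambda_1\int p^2\ge\int\big(\partial_uf(x,p)\,p^2-|\nabla p|^2\big)=\int\big(\partial_uf(x,p)\,p-f(x,p)\big)\,p=\int p^3\,(b+1-2bp).$$
The last integral is positive because $0<p\le1/2$. Therefore $p$ is linearly unstable.
\end{proof}

\section{Barriers}\label{sec:barriers}

It remains to show that no site is turned on without a reason, nor too early. For this we attach a barrier to each set of small sites.

\subsection{Construction of the barriers}

Let $O$ be any set of small sites, to be thought of as those which are allowed to be on. A site $z\notin O$ is called \emph{exposed} if it is an igniter with a neighbor in $O$, or if it is a small site whose neighbors in $O$ have a total output larger than $\frac23\theta_z$.

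Define $J:=G*\big(|x|^{-2}\one_{B(0,1)}\big)$ and, for each small site $z$,
$$s_z(x):=\frac{0.81\,\Lambda\,\theta_z\gamma}{r_z^2}\,(\chi w_*^2)\Big(\frac{x-z}{r_z}\Big).$$
The function $J$ has a logarithmic singularity at the origin, and $s_z$ is of size $O(r^{-1})$ on a ball of radius $O(r)$. Using also $G\le G_0$ and \eqref{eq:wstar}, we have
\begin{equation}\label{eq:potentials}
J\le C\Gamma,\qquad G*s_z\le Cr\min\{1,r\,\Gamma(\cdot-z)\},\qquad G*s_z\le0.9\,\theta_z\gamma\Big(w_*\Big(\frac{\cdot-z}{r_z}\Big)-1\Big).
\end{equation}
We now set
$$W_O:=\delta\gamma+\sum_{z\in O}\big(1.2\,r_z\Gamma+Mr^2J\big)(\cdot-z)+\sum_{z\notin O}G*s_z,\qquad \bar u_O:=\min\{1,W_O\},$$
where the last sum runs over small sites, and $M$ is a constant. As long as $Mr\le1$, it follows from \eqref{eq:potentials} that
\begin{equation}\label{eq:Wbound}
W_O(x)\le\frac{C_1r}{\min\{1,\operatorname{dist}(x,O)\}},
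\end{equation}
with $C_1$ independent of $M$, $r$ and $O$. We fix $M:=6C_1^2$. Lastly, we put $K:=1+\max|\partial_uf|$, where the maximum is taken over $\R^3\times[0,1]$. This constant depends on $r$ and $b$.

\begin{lem}\label{lem:barrier}
The following statements hold for every set $O$ of small sites.
\begin{itemize}
\item[$(i)$] $W_O>1$ on $\overline{B(z,1.1r_z)}$ for all $z\in O$, and $W_O<1/2$ outside $\bigcup_{z\in O}B(z,3r)$.
\item[$(ii)$] If $O'\supset O$ is another set of small sites, then $W_{O'}\ge W_O+\sum_{z\in O'\setminus O}r_z\Gamma(\cdot-z)$.
\item[$(iii)$] In the sense of distributions,
$$\Delta\bar u_O+f(x,\bar u_O)\le K\sum_{z\ \mathrm{exposed}}\one_{B(z,1.1r_z)} .$$
\end{itemize}
\end{lem}

\begin{proof}
For $z\in O$, we have $W_O\ge(1.2/1.1)e^{-1.1r}>1$ on the closed ball of radius $1.1r_z$ around $z$. At a distance at least $3r$ from $O$, we have $W_O\le0.4+O(r)$. This proves $(i)$. Statement $(ii)$ holds because $G*s_z\le0.2\,r_z\Gamma(\cdot-z)$ by \eqref{eq:potentials}.

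Let us prove $(iii)$, writing $W=W_O$. Since $f(x,1)=0$, Kato's inequality shows that it is enough to bound $\Delta W+f(x,W)$ almost everywhere in the open set $\{W<1\}$. There,
\begin{equation}\label{eq:Wsource}
(1-\Delta)W=\delta\gamma+Mr^2\sum_{z\in O}\frac{\one_{B(z,1)}}{|x-z|^2}+\sum_{z\notin O}s_z .
\end{equation}
In particular $\Delta W+f(x,W)\le W+f(x,W)\le K$, which is the desired bound near exposed sites.

Consider now a point of $\{W<1\}$ outside the balls $B(z,1.1r_z)$ with $z$ exposed. By $(i)$, all the $b_z$ with $z\in O$ vanish at this point. In view of \eqref{eq:source}, it suffices to show that the right-hand side of \eqref{eq:Wsource} is at least
$$6W^2+\sum_{z\notin O}b_zW^2,$$
where igniters are included in the sum. By \eqref{eq:Wbound} and the choice of $M$,
$$6W^2\le Mr^2+Mr^2\sum_{z\in O}\frac{\one_{B(z,1)}}{|x-z|^2},\qquad\hbox{and}\qquad Mr^2\le\frac{\delta\gamma}2 .$$
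At most one of the terms $b_zW^2$ is nonzero, and the corresponding site $z$ is not exposed. We distinguish two cases.

\smallskip
{\it Case 1: $z$ is a small site.} In $B(z,1.1r_z)$, the neighbors of $z$ which belong to $O$ contribute at most $0.8\,\theta_z\gamma+O(r^2)$ to $W$. By \eqref{eq:leak}, the other sites of $O$ contribute at most $1.2\,\delta\gamma+O(r^2)$. The terms $G*s_{z'}$ with $z'\ne z$ add up to $O(r^2)$. Since $2.2\,\delta\le0.011$ and $0.1\,\theta_z\ge0.0125$, we obtain
$$W\le(0.8\,\theta_z+2.2\,\delta)\gamma+O(r^2)+G*s_z\le0.9\,\theta_z\gamma+G*s_z\le0.9\,\theta_z\gamma\,w_*\Big(\frac{x-z}{r_z}\Big).$$
By the definitions of $b_z$ and $s_z$, this gives $b_zW^2\le s_z$.

\smallskip
{\it Case 2: $z$ is an igniter.} No neighbor of $z$ belongs to $O$. By \eqref{eq:leak}, we have $W\le2.2\,\delta\gamma+O(r^2)\le3\delta\gamma$ in $B(z,1.1R)$. Hence $b_zW^2\le9K_0\delta^2\gamma\le\delta\gamma/2$, by \eqref{eq:constants}.

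\smallskip
In both cases the required inequality holds, and the proof is complete.
\end{proof}

The parameter $r$ is now fixed. The next lemma says that each step of a derivation takes a definite amount of time.

\begin{lem}\label{lem:step}
There is $\tau>0$ with the following property. Let $O\subset O'$ be two sets of small sites, and assume that all the sites which are exposed with respect to $O$ belong to $O'$. If a solution satisfies $0\le u(t_0,\cdot)\le\bar u_O$, then $u(t,\cdot)\le\bar u_{O'}$ for all $t\in[t_0,t_0+\tau]$.
\end{lem}

\begin{proof}
We may take $t_0=0$. Let
$$Z:=\sum_{z\in O'\setminus O}\min\Big\{1,\frac{\Gamma(\cdot-z)}{\Gamma(1.1r_z)}\Big\}.$$
This function is bounded, $\Delta Z\le Z$ in the sense of distributions, and $Z\ge1$ on $B(z,1.1r_z)$ for each exposed site $z$. By Lemma~\ref{lem:barrier}~$(iii)$, the difference $v:=u-\bar u_O$ satisfies
$$\partial_tv-\Delta v\le K|v|+KZ,\qquad v(0,\cdot)\le0 .$$
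The function $(e^{(K+1)t}-1)Z$ is a supersolution of this problem, and so it lies above $v$. Choose $\tau$ such that $e^{(K+1)\tau}=3/2$. Since $1/\Gamma(1.1r_z)\le2r_z$, Lemma~\ref{lem:barrier}~$(ii)$ gives, for $0\le t\le\tau$,
$$u(t,\cdot)\le W_O+Z/2\le W_{O'} .$$
As $u\le1$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:simul}}

Statement $(i)$ was proved in Section~\ref{sec:construction}. We obtain $(ii)$ and $(iii)$ in two steps. Here the constants may depend on $r$ and $b$.

\smallskip
{\it Step 1: Lower bound.} For $k\in Y$, the point $Lk$ is a wire of $N(\sigma,k)$, and it is lit at time $0$ and afterwards. The nets are connected and have bounded cardinality. By Lemma~\ref{lem:time}, a net is therefore entirely lit a bounded time after one of its sites is. Likewise, a bounded time after the nets of the two premises of a rule are lit, so are its gate, its relay and the net of its conclusion. By induction, there is $C$ such that all the nets $N(v)$, $v\in S_m$, are lit for $t\ge C(m+1)$.

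At a lit site we have $u\ge0.95$, and $N(a,k)$ lies within a bounded distance of $Lk$. This proves the first inclusion in $(iii)$. If a fact with label $\bot$ is derived, then an igniter is eventually lit, and $u$ invades by \eqref{eq:invade}.

\smallskip
{\it Step 2: Upper bound.} Assume that no fact with label $\bot$ is derived. Let $O_m$ be the union of the nets $N(v)$, $v\in S_m$, and of the gates whose conclusion belongs to $S_m$. We use Lemma~\ref{lem:network} to find the sites $z\notin O_m$ which are exposed.
\begin{itemize}
\item If $z$ is a wire, its only possible neighbor in $O_m$ is a gate. Since $\frac14\le\frac23\cdot\frac12$, it is not exposed.
\item If $z$ is a relay or an igniter, it has no neighbor in $O_m$.
\item If $z$ is a gate, its relay is not in $O_m$. Since $\frac23\cdot\frac32=1$, it is exposed only when both its wires are in $O_m$. Then its conclusion is in $S_{m+1}$, and $z\in O_{m+1}$.
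\end{itemize}
Thus Lemma~\ref{lem:step} applies to $O_m\subset O_{m+1}$. By Lemma~\ref{lem:barrier}~$(i)$, we have $u(0,\cdot)\le\bar u_{O_0}$. By induction and Lemma~\ref{lem:barrier}~$(ii)$,
$$u(t,\cdot)\le\bar u_{O_m}\quad\hbox{for } 0\le t\le m\tau .$$
Hence $\{u(t,\cdot)\ge1/2\}\subset\bigcup_{z\in O_m}B(z,3r)$ for such times. This proves the second inclusion in $(iii)$. It also shows that $u<1/2$ forever at any point whose distance to the small sites exceeds $3r$, so that $u$ does not invade. The proof of Proposition~\ref{prop:simul} is complete. \qed

\section{Invasion sets and propagation laws}

We finally choose the rule systems which yield our main results.

\subsection{Preliminaries: Turing machines as rule systems}\label{sec:turing}

A Turing machine with one tape can be viewed as a one-dimensional cellular automaton~\cite{smith}. The letter written in a cell is a tape symbol, together with the state of the machine if the head is on this cell. The letter of the cell $i$ at time $n+1$ is a function of the letters of the cells $i-1$, $i$, $i+1$ at time $n$, and three blanks produce a blank. If at time $0$ all the cells outside $I_0=\{0,\dots,l\}$ are blank, then at time $n$ all the cells outside $I_n:=\{-n,\dots,l+n\}$ are blank.

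A \emph{cell label} is a letter together with two flags, called left and right, each of which may be raised or not. The \emph{diagram} of the computation is the following set of facts. For each $n\ge0$ and $i\in I_n$, it contains one fact at the position $(i,n)$. Its label records the letter of the cell $i$ at time $n$, and its left ({\it resp.} right) flag is raised exactly when $i=\min I_n$ ({\it resp.} $i=\max I_n$). We call row $n$ the set of positions $(i,n)$, $i\in\Z$.

A \emph{window} is a nonempty interval $H\subset\{-1,0,1\}$ with a cell label at each of its points, subject to two conditions. If $\min H\ne-1$, then the label at $\min H$ has its left flag raised. If $\max H\ne1$, then the label at $\max H$ has its right flag raised. To each window we associate a rule. Its premises are the labels of the window, placed at the positions $(j,0)$, $j\in H$. Its conclusion is placed at $(0,1)$. The letter of the conclusion is computed by the automaton, the points outside $H$ being read as blanks. Its left flag is raised if and only if $H=\{1\}$, and its right flag if and only if $H=\{-1\}$.

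\begin{lem}\label{lem:turing}
The facts derived by these rules from row $0$ of the diagram are exactly those of the diagram.
\end{lem}

\begin{proof}
Suppose that the premises of a rule, translated by $(i,n)$, belong to the diagram. The conditions on the flags force $i+H=I_n\cap\{i-1,i,i+1\}$. The cells which are read as blanks are then truly blank, and the conclusion is the fact of the diagram at $(i,n+1)$. Conversely, for each $i\in I_{n+1}$, the set $I_n\cap\{i-1,i,i+1\}$ is nonempty and defines a window. The lemma follows by induction on $n$.
\end{proof}

\subsection{Proofs of Theorem~\ref{th:sets} and Corollary~\ref{cor:undecidable}}

\begin{proof}[Proof of Theorem~\ref{th:sets}]
{\it Step 1: Every computably enumerable set is an invasion set.} Let $\mathcal N$ be such a set. Choose a machine which halts if and only if $n\in\mathcal N$, when it is started with its head on the cell $0$ and the symbol $1$ in the cells $1,\dots,n$. We take the rules of Section~\ref{sec:turing}. For each cell label containing the halting state, we add a rule deriving $\bot$ from it.

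To write the input, we use three more labels $\sigma$, $\mathsf{east}$ and $\mathsf{west}$. Each of $\sigma$ and $\mathsf{east}$ at $(i,0)$ gives $\mathsf{east}$ at $(i+1,0)$. Each of $\sigma$ and $\mathsf{west}$ at $(i,0)$ gives $\mathsf{west}$ at $(i-1,0)$. We also add three rules, in which the premises and the conclusion share the same position:
\begin{itemize}
\item $\sigma$ and $\mathsf{west}$ give the initial letter of the cell $0$, with the left flag only;
\item $\mathsf{east}$ and $\mathsf{west}$ give the letter $1$, with no flag;
\item $\sigma$ and $\mathsf{east}$ give the letter $1$, with the right flag only.
\end{itemize}
Let $Y=\{(0,0),(n,0)\}$. Starting from $\{\sigma\}\times Y$, the label $\mathsf{east}$ is derived exactly at the positions $(i,0)$ with $i\ge1$, and $\mathsf{west}$ at those with $i\le n-1$. The three last rules thus produce exactly row $0$ of the diagram for the input $n$. By Lemma~\ref{lem:turing}, the label $\bot$ is derived if and only if $n\in\mathcal N$. Proposition~\ref{prop:simul} then provides an admissible triple whose invasion set is $\mathcal N$.

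\smallskip
{\it Step 2: Every invasion set is computably enumerable.} Let $(b,L,r)$ be an admissible triple, and set
$$\mu(n,t):=\min_{|x|\le R}u_n(t,x).$$
This number can be computed to any prescribed accuracy from the integers $n,t\ge1$. Indeed, extend $f$ by $0$ for $u\notin[0,1]$, and let $K$ be an integer bounding its Lipschitz constant in $u$. The Picard iterates of Duhamel's formula, started from $0$, approximate $u_n$ uniformly up to time $t$, with an error at most $(Kt)^j/j!$ after $j$ iterations. Each iterate is an explicit integral of bounded functions against Gaussian kernels. Moreover $|\nabla u_n|\le C(1+K)$ for $t\ge1$, with an absolute constant $C$, so that the minimum can be approximated on a finite grid.

By \eqref{eq:invade}, $u_n$ invades if and only if $\mu(n,t)>0.95$ for some integer $t\ge1$. An algorithm which goes through all times and all accuracies, and stops once it has certified this strict inequality, halts exactly when $n\in\mathcal N(b,L,r)$.
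\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undecidable}]
Apply Theorem~\ref{th:sets} to a set $\mathcal N$ which is computably enumerable but not decidable. This gives the first assertion. Assume that $t_n\le F(n)$ for all $n\in\mathcal N$, where $F$ is computable and integer valued; we may suppose that $F\ge0$. Then $\mu(n,F(n)+1)>0.95$ if $n\in\mathcal N$. On the other hand, $\mu(n,F(n)+1)<0.9$ if $n\notin\mathcal N$, by \eqref{eq:invade}. Computing this number within $0.01$ would decide $\mathcal N$, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{th:speeds}}

We let a machine decide, row after row, whether the drawing of its own diagram should pause.

\smallskip
{\it Step 1: The rule system.} Consider a machine which starts on an otherwise blank tape from the cell $0$, and never halts. Thus $I_n=\{-n,\dots,n\}$. We assume that the letter of the cell $0$, and no other, carries a permanent mark, and that it also contains a bit that the machine can set. Let $\beta_n\in\{0,1\}$ be the value of this bit at time $n$, and define
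$$\Sigma_n:=\sum_{j=0}^n(1+j\beta_j).$$
We introduce three more labels $\mathsf{out}$, $\mathsf{back}$ and $\mathsf{go}$, and the following rules, each of which acts within one row.
\begin{itemize}
\item A marked cell label with bit $0$ gives $\mathsf{go}$ at the same position. A marked cell label with bit $1$ gives $\mathsf{out}$ at the same position.
\item The label $\mathsf{out}$ spreads one unit to the right, $\mathsf{back}$ one unit to the left, and $\mathsf{go}$ one unit in either direction. In each case, a cell label at the new position is a second premise.
\item The label $\mathsf{out}$ and a cell label with the right flag, at the same position, give $\mathsf{back}$ there.
\item The label $\mathsf{back}$ and a marked cell label, at the same position, give $\mathsf{go}$ there.
\end{itemize}
Finally, we take the rules of Section~\ref{sec:turing}, and we add to their premises the label $\mathsf{go}$ at each point of the window. No rule has conclusion $\bot$. We let $\sigma$ be the only label of row $0$ of the diagram, and $Y=\{(0,0)\}$.

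\smallskip
{\it Step 2: The pace of the derivation.} As in Lemma~\ref{lem:turing}, every derived fact with a cell label belongs to the diagram. Hence all derived facts lie at positions $(i,n)$ with $|i|\le n$.

Each fact of row $n+1$ is derived strictly later than $\mathsf{go}$ at $(0,n)$. When $\beta_n=1$, the latter fact comes at least $2n$ steps after the cell label at $(0,n)$, since a signal must travel to $(n,n)$ and return. By induction, $\mathsf{go}$ at $(0,n)$ is not derived before step $\Sigma_n$. Therefore $S_{\Sigma_n}$ is contained in the rows $0,\dots,n$.

Conversely, let $\Sigma'_n:=\sum_{j=0}^n(5+2j\beta_j)\le5\Sigma_n$ and $\Sigma'_{-1}:=0$. We claim that, for $|i|\le n$, the cell label at $(i,n)$ is derived by step $\Sigma'_{n-1}+|i|+2$. This is clear for $n=0$. Assume that it holds in row $n$. If $\beta_n=1$, then $\mathsf{out}$ reaches $(n,n)$ by step $\Sigma'_{n-1}+n+3$, and $\mathsf{back}$ reaches $(0,n)$ by step $\Sigma'_{n-1}+2n+4$. Thus, whatever the value of $\beta_n$, the label $\mathsf{go}$ is derived at $(0,n)$ by step $\Sigma'_n$, and at $(i,n)$ by step $\Sigma'_n+|i|$. All the premises needed for the cell label at $(i,n+1)$ are then available by step $\Sigma'_n+|i|+1$. This proves the claim. In particular, $S_{5\Sigma_n}$ contains a fact at $(0,n)$.

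Proposition~\ref{prop:simul} now yields an admissible triple and a constant $C$ such that, for all $n\ge0$, the solution with initial datum $\one_{B(0,r)}$ satisfies
\begin{equation}\label{eq:radius}
\mathcal R(t)\ge Ln-C\ \hbox{ if } t\ge C\,\Sigma_n,\qquad \mathcal R(t)\le2Ln+C\ \hbox{ if } t\le\Sigma_n/C .
\end{equation}
In particular $\mathcal R(t)\to+\infty$.

\smallskip
{\it Step 3: Choice of the machine.} We write $X\asymp X'$ when the ratio $X/X'$ stays between two positive constants. The machine works in successive stages $j=1,2,\dots$ At stage $j$, it sets the bit, prepares a block of $m_j$ cells, runs a binary counter in this block from zero until it overflows, and returns to the cell $0$. An increment of the counter takes a bounded time on average. For the sequences $(m_j)$ below, the preparation takes a time polynomial in $m_j$. Hence the duration of stage $j$ is $\asymp2^{m_j}$, and the bit is constant during this stage. We denote by $n_j$ its last time.

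For statement $(i)$, we take $m_j=3^j$, with the bit equal to $1$ at odd stages and to $0$ at even stages. Then $n_j\asymp2^{3^j}$. For odd $j$, we have $\Sigma_{n_j}\asymp n_j^2$. The second inequality in \eqref{eq:radius} shows that $\mathcal R(t)/\sqrt t$ is bounded along the times $t=\Sigma_{n_j}/C$. For even $j$, we have
$$n_j\le\Sigma_{n_j}\le n_j+1+n_{j-1}^2\asymp n_j .$$
The first inequality in \eqref{eq:radius} shows that $\mathcal R(t)/t$ stays away from $0$ along the times $t=C\,\Sigma_{n_j}$, for $j$ large. This proves $(i)$.

For statement $(ii)$ with $\alpha=1$, we keep the bit equal to $0$, so that $\Sigma_n=n+1$. For $\alpha<1$, we write $1/\alpha=1+p/q$ with integers $1\le p\le q$. We take $m_{2j-1}=pj$ with the bit equal to $1$, and $m_{2j}=qj$ with the bit equal to $0$. For $j\ge2$, stage $2j-1$ consists of $\asymp2^{pj}$ times $n$, all of which are $\asymp2^{qj}$. Its contribution to the sums $\Sigma_n$ is thus $\asymp2^{(p+q)j}$, and it follows that $\Sigma_n\asymp n^{1/\alpha}$. In all cases, \eqref{eq:radius} gives $\mathcal R(t)\asymp t^\alpha$ for large $t$. The proof of Theorem~\ref{th:speeds} is complete. \qed

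\begin{thebibliography}{99}

\bibitem{aw} Aronson, D. G., Weinberger, H. F., {\it Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. 30 (1978), 33--76.

\bibitem{cmpp} Cardona, R., Miranda, E., Peralta-Salas, D., Presas, F., {\it Constructing Turing complete Euler flows in dimension 3}, Proc. Natl. Acad. Sci. USA 118 (2021).

\bibitem{dg} Ding, W., Giletti, T., {\it Admissible speeds in spatially periodic bistable reaction-diffusion equations}, Adv. Math. 389 (2021), arXiv:2006.05118.

\bibitem{dlx} Ding, W., Liang, X., Xu, L., {\it Bistable fronts in periodic media: phase reduction and realization of circle flows}, arXiv:2610.34228, 2026.

\bibitem{dm} Du, Y., Matano, H., {\it Convergence and sharp thresholds for propagation in nonlinear diffusion problems}, J. Eur. Math. Soc. 12 (2010), 279--312.

\bibitem{dr} Ducasse, R., Rossi, L., {\it Blocking and invasion for reaction-diffusion equations in periodic media}, Calc. Var. Partial Differential Equations 57 (2018).

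\bibitem{ducrot} Ducrot, A., {\it A multi-dimensional bistable nonlinear diffusion equation in a periodic medium}, Math. Ann. 366 (2016), 783--818.

\bibitem{gr} Giletti, T., Rossi, L., {\it Pulsating solutions for multidimensional bistable and multistable equations}, Math. Ann. 378 (2020), 1555--1611.

\bibitem{gr2} Giletti, T., Rossi, L., {\it Stability of propagating terraces in spatially periodic multistable equations in $\R^N$}, arXiv:2503.07128, 2025.

\bibitem{go} Goldschlager, L. M., {\it The monotone and planar circuit value problems are log space complete for P}, SIGACT News 9 (1977), 25--29.

\bibitem{ghr1} Guo, H., Hamel, F., Rossi, L., {\it Reaction-diffusion equations in periodic media: convergence to pulsating fronts}, arXiv:2505.19726, 2025.

\bibitem{ghr2} Guo, H., Hamel, F., Rossi, L., {\it Reaction-diffusion equations in periodic media: spreading speeds and spreading sets}, arXiv:2609.18795, 2026.

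\bibitem{ms} MacKay, R. S., Sepulchre, J.-A., {\it Multistability in networks of weakly coupled bistable units}, Phys. D 82 (1995), 243--254.

\bibitem{mc} McColl, W. F., {\it Planar crossovers}, IEEE Trans. Comput. 30 (1981), 223--225.

\bibitem{mp} McCulloch, W. S., Pitts, W., {\it A logical calculus of the ideas immanent in nervous activity}, Bull. Math. Biophys. 5 (1943), 115--133.

\bibitem{moore} Moore, C., {\it Unpredictability and undecidability in dynamical systems}, Phys. Rev. Lett. 64 (1990), 2354--2357.

\bibitem{ot} Ollinger, N., Theyssier, G., {\it Freezing, bounded-change and convergent cellular automata}, Discrete Math. Theor. Comput. Sci. 24 (2022).

\bibitem{po} Pol\'a\v{c}ik, P., {\it Threshold solutions and sharp transitions for nonautonomous parabolic equations on $\R^N$}, Arch. Ration. Mech. Anal. 199 (2011), 69--97.

\bibitem{rossi} Rossi, L., {\it The Freidlin--G\"artner formula for general reaction terms}, Adv. Math. 317 (2017), 267--298.

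\bibitem{smith} Smith, A. R., {\it Simple computation-universal cellular spaces}, J. ACM 18 (1971), 339--353.

\bibitem{tao} Tao, T., {\it On the universality of potential well dynamics}, Dyn. Partial Differ. Equ. 14 (2017), 219--238.

\bibitem{ts} T\'oth, \'A., Showalter, K., {\it Logic gates in excitable media}, J. Chem. Phys. 103 (1995), 2058--2066.

\bibitem{zl} Zlato\v{s}, A., {\it Sharp transition between extinction and propagation of reaction}, J. Amer. Math. Soc. 19 (2006), 251--263.

\end{thebibliography}
\end{document}
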